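\documentclass[leqno]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{myclaim}{Claim}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\renewcommand{\phi}{\varphi}
\newenvironment{proofof}[1]{\medskip\par\noindent{\bf Proof of #1.}\ }{\qed\medskip}

\begin{document}

\title{An Almost-Linear Algorithm for Square-Free \\ and $K_{t,t}$-Free Matchings in Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{square-free 2-matching} in a bipartite graph is a set of edges that forms node-disjoint paths and cycles of length at least six. More generally, a \emph{$K_{t,t}$-free $t$-matching} is a subgraph with degrees at most $t$ and no copy of $K_{t,t}$. These objects are close relatives of even factors. The best known algorithm for a maximum square-free 2-matching takes $O(mn)$ time, where $n$ and $m$ are the numbers of nodes and edges.

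We reduce the problem, for every $t$, to $O(\log n)$ maximum flow computations in networks of size $O(m)$. This gives a deterministic $m^{1+o(1)}$-time algorithm, even if $t$ is part of the input. The same time bound holds for polynomially bounded integer weights that are node-induced on the forbidden subgraphs. For square-free 2-matchings we also obtain a combinatorial $O(m\sqrt n)$-time algorithm and an RNC algorithm.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A 2-factor without short cycles is a classical relaxation of a Hamilton cycle. In a bipartite graph the first cycles to exclude are the \emph{squares}, that is, the cycles of length four. Hartvigsen~\cite{har-06} and Kir\'aly~\cite{kir-01} established a min-max theorem for square-free 2-matchings in bipartite graphs, and Hartvigsen gave a polynomial algorithm. Frank~\cite{fra-03} extended the theorem to $K_{t,t}$-free $t$-matchings.

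With arbitrary weights the problem is NP-hard (see~\cite{fra-03}). It is tractable when the weights are \emph{node-induced} on every forbidden subgraph. For this case Makai~\cite{mak-07} found a linear programming formulation, and Takazawa~\cite{tak-09} designed a primal-dual algorithm.

Pap~\cite{pap-07} showed that square-free 2-matchings and even factors can be treated by the same method of augmentation and contraction. Takazawa~\cite{tak-22} later placed both in a common framework. Babenko~\cite{bab-10} accelerated Pap's even factor algorithm by sparse recovery, named the square-free problem as a further target, and obtained a cubic bound for it in~\cite{bab-12}. Paluch and Wasylkiewicz~\cite{PW-21} replaced contractions by gadgets and reached $O(mn)$. We are not aware of a better bound for graphs of unrestricted degree.

Ordinary matchings can be found much faster. The bound $O(m\sqrt n)$ for bipartite graphs dates from 1973~\cite{HK-73}. Almost-linear time has now been achieved for minimum cost flows~\cite{CKL-22,BCK-23} and for non-bipartite matchings~\cite{OAI-26}. It is natural to ask whether forbidding squares makes the problem any harder.

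There are two obstacles to using these algorithms. First, a square cannot be replaced by an equivalent flow gadget. To see this, take two copies of each of its nodes. Encode a proper subgraph by choosing $\deg(v)$ copies of each node $v$ on one side and $2-\deg(v)$ copies on the other. The resulting sets are the bases of the V\'amos matroid. This matroid is not representable, whereas those defined by networks are (see~\cite{oxl-11}). Second, augmenting paths that are harmless separately may create squares when applied together. A long path can be in conflict with all the others, so discarding paths does not help.

In this paper we overcome both obstacles by giving up a constant factor in each iteration. Given a feasible solution, we build a network that only approximates the possible augmentations. A circulation in it may violate the constraints and may even use an edge twice. However, \emph{half} of the circulation is always a valid fractional step, and the best such step closes a constant fraction of the gap to the optimum. We then round the half-integral vector in linear time without losing weight.

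As a result, the weighted problem reduces to $O(\log(mW))$ minimum cost circulations in networks of size $O(m)$, where $W$ bounds the weights (Theorem~\ref{th:main}). No constant depends on $t$. The running time is $m^{1+o(1)}$ for polynomially bounded $W$, so the exponent is optimal. A maximum square-free 2-matching needs only $O(\log n)$ bipartite matchings. It can also be found in $O(m\sqrt n)$ time by blocking flows (Theorem~\ref{th:card}) or in RNC (Theorem~\ref{th:par}).

Several ingredients have predecessors. Gadgets at the forbidden subgraphs that lack a single edge were used for one augmentation at a time in~\cite{PW-21}. Repeatedly approximating a residual problem by a network appears in the work of Axiotis et al.~\cite{AKM-21} on decomposable submodular minimization. The freezing operation in our rounding is a variant of Pap's contraction~\cite{pap-07}.

The method relies on the graph being bipartite and on the forbidden subgraphs being complete bipartite. It does not give a new bound for even factors, where the excluded odd cycles nest to an unbounded depth.

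\section{Preliminaries}
\label{sec:prelim}

The node and edge sets of a graph $H$ are denoted by $VH$ and $EH$. Throughout, $G$ is a simple bipartite graph without isolated nodes, with sides $X$ and $Y$. The set of edges at a node $v$ is $\delta(v)$. For a vector $z$ on $EG$ and $F\subseteq EG$ we put $z(F):=\sum_{e\in F}z(e)$, and $\chi_F$ is the incidence vector of~$F$.

Fix an integer $t$ with $2\le t\le n$ and bounds $b\colon VG\to\{0,\dots,t\}$. A \emph{$b$-matching} is a set $M\subseteq EG$ with $\deg_M(v)\le b(v)$ for all $v$. A \emph{biclique} is a subgraph of $G$ isomorphic to $K_{t,t}$. It is determined by its node set. A biclique contained in a $b$-matching is a connected component of that $b$-matching.

Let $\calK$ be a family of \emph{forbidden} bicliques. Usually it consists of all bicliques, but any family whose membership can be tested in $O(t^2)$ time is allowed. A $b$-matching is \emph{feasible} if it contains no member of $\calK$.

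The edges have integer weights $w$ with $|w(e)|\le W$, where $W\ge1$. We assume that $w$ is \emph{node-induced} on each $K\in\calK$. This means that there is a function $\pi_K$ on $VK$ with $w(xy)=\pi_K(x)+\pi_K(y)$ for all $xy\in EK$. Such a function can be read off a spanning tree of $K$. In particular,
\begin{equation}
\label{eq:square}
    w(uv)+w(xy)=w(uy)+w(xv)
    \qquad (u,x\in VK\cap X;\ v,y\in VK\cap Y).
\end{equation}
The problem is to find a feasible $b$-matching of maximum weight. The \emph{gap} $\Delta(M)$ of a feasible $M$ is the optimum weight minus $w(M)$. The cardinality problem is the case $w\equiv1$. To find a feasible $b$-factor of maximum weight, add $2mW+1$ to all weights, which keeps them node-induced.

For $z\colon EG\to\{0,\frac12,1\}$ we call an edge \emph{empty}, \emph{half} or \emph{full} according to its value. The \emph{support} of $z$ consists of the half and full edges.

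\begin{definition}
A vector $z\colon EG\to\{0,\frac12,1\}$ is \emph{admissible} if:
\begin{enumerate}
\item[(i)] $z(\delta(v))\le b(v)$ for each $v\in VG$;
\item[(ii)] $z(EK)\le t^2-1$ for each $K\in\calK$;
\item[(iii)] in case $t>8$, each node is incident to fewer than $t/2$ half edges.
\end{enumerate}
\end{definition}

Our networks have integer capacities and profits on arcs and on nodes. Those on a node refer to its \emph{throughput}, the total flow entering it. They are handled in the usual way, by splitting the node into an arc. A circulation of maximum profit can always be chosen integral.

\begin{myclaim}[van den Brand et al.~\cite{BCK-23}]
\label{cl:flow}
In a network with $m$ arcs whose integer capacities and profits are bounded by $m^{O(1)}$ in absolute value, an integral circulation of maximum profit can be found deterministically in $m^{1+o(1)}$ time.
\end{myclaim}

\section{Half-Integral Augmentations}
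\label{sec:network}

Fix a feasible $b$-matching $M$. In this section we construct an admissible vector whose weight exceeds $w(M)$ by at least $\Delta(M)/32$. The three lemmas stated here are proved in Appendix~\ref{sec:correctness}.

\subsection{Tight Bicliques}

\begin{definition}
A biclique $K\in\calK$ is \emph{tight} if exactly one of its edges lies outside $M$. This edge is the \emph{chord} of $K$. If $u$ is an end of the chord, then the other edges of $K$ incident to $u$ are the \emph{side edges of $K$ at $u$}. The edges of $K$ disjoint from the chord are its \emph{middle edges}.
\end{definition}

For $t=2$ a tight square is a path of three $M$-edges together with a chord. Such squares may overlap in long chains, but only in a restricted way.

\begin{lemma}
\label{lm:tight}
\begin{enumerate}
\item[(i)] If $t\ge3$, then distinct tight bicliques are node-disjoint.
\item[(ii)] For each $e\in M$ and each end $u$ of $e$, at most one tight biclique has $e$ as a side edge at $u$.
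\item[(iii)] An edge is the chord of at most two tight bicliques. If there are two, then $t=2$ and their $M$-edges form a cycle of length six.
\end{enumerate}
\end{lemma}

A chord is called \emph{single} or \emph{double} according to the number of its tight bicliques.

\subsection{The Network}

Put $s:=\max(1,\lfloor t/8\rfloor)$ and note that $s\ge t/16$. The network $D(M)$ has the following nodes:
\begin{itemize}
\item a root $r$ of unbounded capacity;
\item the nodes of $G$, each of capacity $s$;
\item a node $e$ of capacity $1$ for each edge $e\in M$;
\item two nodes $p_a,q_a$ of capacity $1$ for each single chord $a$.
\end{itemize}
Its arcs are of five types. Here and below $u,x\in X$ and $v,y\in Y$, unless a node is said to be arbitrary.
\begin{enumerate}
\item[(a)] For each $x$ there is an arc $(r,x)$ of capacity $b(x)-\deg_M(x)$. For each $y$ there is an arc $(y,r)$ of capacity $b(y)-\deg_M(y)$. The opposite arcs $(x,r)$ and $(r,y)$ are present with capacity $t$.
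\item[(b)] Each $e=xy\in M$ gives the arcs $(y,e)$ and $(e,x)$.
\item[(c)] Each $a=uv\notin M$ that is not a chord gives the arc $(u,v)$.
\item[(d)] Each single chord $a=uv$ gives the arcs $(p_a,v)$ and $(u,q_a)$. It also gives an arc $(e,p_a)$ for each side edge $e$ of its biclique at $u$, and an arc $(q_a,f)$ for each side edge $f$ at $v$.
\item[(e)] Let $a=uv$ be a double chord of squares $K_1,K_2$, and let $e_i,f_i$ be the side edges of $K_i$ at $u$ and $v$, respectively. Then $a$ gives the arcs $(e_1,f_2)$ and $(e_2,f_1)$.
\end{enumerate}
The arcs of types (b)--(e) have capacity $1$. We say that the arcs $(u,v)$ in~(c), $(p_a,v)$ and $(u,q_a)$ in~(d), and both arcs in~(e) \emph{represent} the edge $a$. The network has $O(n+|M|)$ nodes and $O(m)$ arcs.

A circulation $\phi$ in $D(M)$ defines a vector $d_\phi$ on $EG$. For $e\in M$, the value $d_\phi(e)$ is minus the throughput of the node $e$. For $a\notin M$, the value $d_\phi(a)$ is the total flow on the arcs that represent $a$. The \emph{profit} of $\phi$ is $w\cdot d_\phi$. Thus a chord can be added only together with the removal of a side edge.

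\begin{lemma}
\label{lm:sound}
If $\phi$ is an integral circulation in $D(M)$, then $\chi_M+\frac12d_\phi$ is admissible.
\end{lemma}

\begin{lemma}
\label{lm:complete}
The network $D(M)$ has a circulation of profit at least $\Delta(M)/16$.
\end{lemma}

\section{A Faster Algorithm}
\label{sec:fast}

\subsection{Rounding}

It remains to turn an admissible vector into a feasible $b$-matching.

\begin{lemma}
\label{lm:round}
Given an admissible $z$, one can find in $O(m)$ time a feasible $b$-matching $M'$ with $w(M')\ge w\cdot z$.
\end{lemma}

The rest of this subsection proves the lemma. Ordinary rounding along closed trails could complete a forbidden biclique that lies in the support of $z$. We first change $z$ locally, so that only a node-disjoint family of bicliques needs protection. Then we round a circulation in which this family is protected by capacities.

\paragraph{The candidates.}
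Define a list $\calL$ from the input vector. If $t\le8$, it consists of all members of $\calK$ that lie in the support. The support has degrees at most $16$, so each node belongs to $O(1)$ of them, and they can be enumerated in $O(m)$ time. If $t>8$, we list only those members of $\calK$ in the support whose node set is a connected component of the graph of full edges. These are node-disjoint and are also found in $O(m)$ time. In both cases each member of $\calL$ meets $O(1)$ others, and $t^2|\calL|=O(m)$.

Let $K$ be a biclique in the current support. Write $h(K)$ for the number of its half edges, and $h_K(v)$ for the number of them at an arbitrary node $v\in VK$. Then $z(EK)=t^2-h(K)/2$.

\begin{definition}
A biclique $K$ in the support is \emph{ready} if $h_K\le1$ on all of $VK\cap X$ or on all of $VK\cap Y$.
\end{definition}

Suppose that $K$ is not ready. Then it has nodes $u\in X$ and $v\in Y$ with $h_K(u),h_K(v)\ge2$, and therefore $h(K)\ge3$. Choose half edges $uy$ and $xv$ of $K$ with $y\ne v$ and $x\ne u$. To \emph{shift $K$ at $u,v$} is to add $\frac12$ to $z(uy)$ and $z(xv)$, and to subtract $\frac12$ from $z(uv)$ and $z(xy)$. A shift preserves the $z$-degree of each node, both in $K$ and in $G$. It does not enlarge the support, and by~\eqref{eq:square} it preserves $w\cdot z$.

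\begin{algorithm}[t]
\caption{$\textsc{Prepare}(z)$}
\label{algo:prepare}
\begin{algorithmic}[1]
\STATE Construct $\calL$ and declare all its members \emph{active}
\WHILE{there is an active biclique}
    \IF{some active $K$ is ready}
        \STATE Declare $K$ \emph{frozen}
        \STATE Deactivate $K$ and all bicliques that share a node with it
    \ELSE
        \IF{the previous step shifted a biclique that is still active}
            \STATE Shift it again at the same pair $u,v$
        \ELSE
            \STATE Shift an arbitrary active biclique
        \ENDIF
        \STATE Deactivate all bicliques that contain an empty edge
    \ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\paragraph{Local changes.}
The procedure \textsc{Prepare} (Algorithm~\ref{algo:prepare}) maintains three invariants.
\begin{enumerate}
\item[(I1)] Each active or frozen $K$ lies in the support and has $h(K)\ge2$.
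\item[(I2)] Each frozen biclique is ready and is node-disjoint from all other frozen or active bicliques.
\item[(I3)] Each member of $\calL$ is active, or meets a frozen biclique, or contains an empty edge.
\end{enumerate}
They hold initially because $z$ is admissible, and freezing preserves them. A shift does not touch a frozen biclique and does not raise an empty edge, so it preserves (I2) and (I3).

To check (I1), let $K'$ be active just before a shift. It is not ready, so $z(EK')\le t^2-\frac32$. If $\iota$ is the indicator function of $VK'$, then the shift changes $z(EK')$ by
\[
    \tfrac12\,\bigl(\iota(u)-\iota(x)\bigr)\bigl(\iota(y)-\iota(v)\bigr)\le\tfrac12 .
\]
Hence $h(K')\ge2$ if $K'$ stays in the support.

No biclique is shifted more than twice. Indeed, suppose that $K$ is still active after its first shift. Then $uv$ is now a half edge and the numbers $h_K$ are unchanged. If the next step freezes some $K'$, then $K'$ has just become ready. So it shares an edge with $K$, and $K$ is deactivated. Otherwise the second shift makes $uv$ empty. Thus there are $O(|\calL|)$ steps. Each affects $O(1)$ members of $\calL$ and takes $O(t^2)$ time, which gives $O(m)$ in total.

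\paragraph{Rounding a circulation.}
When \textsc{Prepare} stops, direct all edges from $X$ to $Y$, with flow $z$ and profit $w$. Add a root $r$ with arcs $(r,x)$ and $(y,r)$ of profit zero, carrying $z(\delta(x))$ and $z(\delta(y))$. For each frozen $K$, replace the edges of $K$ by two new nodes $\alpha_K,\beta_K$ and the following arcs:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{arc} & \text{flow} & \text{profit}\\[2pt]
(x,\alpha_K),\ x\in VK\cap X & t-h_K(x)/2 & \pi_K(x)\\
(\alpha_K,\beta_K) & t^2-h(K)/2 & 0\\
(\beta_K,y),\ y\in VK\cap Y & t-h_K(y)/2 & \pi_K(y)
\end{array}
\]
This is a half-integral circulation of profit $w\cdot z$. Every node meets an even number of arcs with fractional flow. Ignoring directions, split these arcs into closed trails. Push $\frac12$ around each trail in a direction that does not decrease the profit. In $O(m)$ time we obtain an integral circulation $\psi$, in which each value has been rounded up or down.

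Consider a frozen $K$. By symmetry assume that $h_K\le1$ on $VK\cap Y$. Put $c(x):=t-\psi(x,\alpha_K)$ and $c(y):=t-\psi(\beta_K,y)$. Then
\[
    c(y)\in\{0,1\},\qquad 0\le c(x)\le\lceil t/2\rceil\le t-1,
\]
and by (I1)
\[
    \sum_x c(x)=\sum_y c(y)=t^2-\psi(\alpha_K,\beta_K)\ge\lfloor h(K)/2\rfloor\ge1 .
\]
Assign the nodes $y$ with $c(y)=1$ to the nodes $x$ so that $x$ receives $c(x)$ of them. Delete the corresponding edges from $K$, and call the result $R_K$. It is a proper spanning subgraph of $K$ with degrees $t-c$. Its weight equals the profit of $\psi$ on the arcs that replaced $K$.

The graph $R_K$ is connected. For $t=2$ readiness and (I1) give $h(K)=2$, so exactly one edge is deleted. For $t\ge3$ any two of its $Y$-nodes have a common neighbor, since $2(t-1)>t$, and no $X$-node is isolated.

Let $M'$ consist of the edges of all graphs $R_K$ and the remaining edges $e$ with $\psi(e)=1$. Its degrees are the rounded $z$-degrees, so it is a $b$-matching. It lies in the final support, and $w(M')\ge w\cdot z$.

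\paragraph{Feasibility.}
Suppose that $M'$ contains some $K'\in\calK$. Then $K'$ is a component of $M'$. If it meets a frozen $K$, then it contains the connected graph $R_K$. This forces $K'=K$, although $M'$ misses an edge of $K$. So $K'$ meets no frozen biclique. It has no empty edge either, and (I3) gives $K'\notin\calL$. Since $K'$ lies in the initial support, it follows that $t>8$.

By condition~(iii) of admissibility, each node of $K'$ initially had more than $t/2$ full edges in $K'$. These edges connect $VK'$. Hence $VK'$ lies in a component $C$ of the initial graph of full edges. As $K'\notin\calL$, this component has more than $2t$ nodes, and so it meets no member of $\calL$. Its full edges were therefore never changed, and they all belong to $M'$. This contradicts the fact that $K'$ is a component of $M'$, and Lemma~\ref{lm:round} is proved.

\subsection{Complexity}

\begin{algorithm}[t]
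\caption{$\textsc{Fast-Matching}(G,b,\calK,w)$}
\label{algo:main}
\begin{algorithmic}[1]
\STATE $M\Leftarrow\emptyset$
\LOOP
    \STATE Construct $D(M)$ and find an integral circulation $\phi$ of maximum profit
    \IF{the profit of $\phi$ is zero}
        \RETURN $M$
    \ENDIF
    \STATE Round $\chi_M+\frac12d_\phi$ to $M'$ by Lemma~\ref{lm:round} and put $M\Leftarrow M'$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{th:main}
For every $t\ge2$, a feasible $b$-matching of maximum weight can be found in $O(\log(mW))$ iterations. Each iteration consists of one minimum cost circulation computation and $O(m)$ further operations. The networks have $O(m)$ arcs, capacities at most $t$, and costs at most $W$ in absolute value. The constants do not depend on $t$.

In particular, for $W=m^{O(1)}$ the problem is solvable deterministically in $m^{1+o(1)}$ time.
\end{theorem}

\begin{proof}
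Consider Algorithm~\ref{algo:main}. If the maximum profit is zero, then $\Delta(M)=0$ by Lemma~\ref{lm:complete}. Otherwise Lemmas~\ref{lm:sound}--\ref{lm:round} show that $M'$ is feasible and
\[
    w(M')\ge w(M)+\tfrac12\,w\cdot d_\phi\ge w(M)+\tfrac1{32}\,\Delta(M).
\]
So each iteration multiplies the gap by at most $31/32$. The gap is an integer and is initially at most $mW$, which bounds the number of iterations. The network can be built in $O(m)$ time (see Appendix~\ref{sec:locate}). The last assertion follows from Claim~\ref{cl:flow}.
\qed
\end{proof}

The same reduction works with other flow algorithms. The next two theorems are proved in Appendix~\ref{sec:impl}.

\begin{theorem}
\label{th:card}
A feasible $b$-matching of maximum cardinality can be found by $O(\log n)$ maximum flow computations in networks of size $O(m)$ and $O(m\log n)$ further operations. For $t=2$ these computations are maximum matching problems in bipartite graphs with $O(n)$ nodes and $O(m)$ edges.

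It can also be found by blocking flows in $O(m\sqrt B)$ time, where $B:=\min(m,tn)$. For square-free 2-matchings this is $O(m\sqrt n)$.
\end{theorem}

\begin{theorem}
\label{th:par}
Let $t$ be fixed, let $\calK$ consist of all bicliques, and let $W=m^{O(1)}$. Then a feasible $b$-matching of maximum weight can be found in RNC.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AKM-21}
K.~Axiotis, A.~Karczmarz, A.~Mukherjee, P.~Sankowski, and A.~Vladu.
Decomposable submodular function minimization via maximum flow.
In {\em Proc. ICML}, 2021.

\bibitem{bab-10}
M.~A. Babenko.
A faster algorithm for the maximum even factor problem.
arXiv:1004.2115, 2010.

\bibitem{bab-12}
M.~A. Babenko.
Improved algorithms for even factors and square-free simple $b$-matchings.
{\em Algorithmica}, 64, 2012.

\bibitem{BCK-23}
J.~van~den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst~Gutenberg, S.~Sachdeva, and A.~Sidford.
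A deterministic almost-linear time algorithm for minimum-cost flow.
In {\em Proc. FOCS}, 2023.

\bibitem{CKL-22}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst~Gutenberg, and S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time.
In {\em Proc. FOCS}, 2022.

\bibitem{ET-75}
S.~Even and R.~E. Tarjan.
Network flow and testing graph connectivity.
{\em SIAM J. Comput.}, 4, 1975.

\bibitem{fra-03}
A.~Frank.
Restricted $t$-matchings in bipartite graphs.
{\em Discrete Appl. Math.}, 131, 2003.

\bibitem{har-06}
D.~Hartvigsen.
Finding maximum square-free 2-matchings in bipartite graphs.
{\em J. Comb. Theory Ser. B}, 96, 2006.

\bibitem{HK-73}
J.~E. Hopcroft and R.~M. Karp.
An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs.
{\em SIAM J. Comput.}, 2, 1973.

\bibitem{KUW-86}
R.~M. Karp, E.~Upfal, and A.~Wigderson.
Constructing a perfect matching is in random NC.
{\em Combinatorica}, 6, 1986.

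\bibitem{kir-01}
Z.~Kir\'aly.
$C_4$-free 2-factors in bipartite graphs.
Technical report, Egerv\'ary Research Group, 2001.

\bibitem{lub-86}
M.~Luby.
A simple parallel algorithm for the maximal independent set problem.
{\em SIAM J. Comput.}, 15, 1986.

\bibitem{mak-07}
M.~Makai.
On maximum cost $K_{t,t}$-free $t$-matchings of bipartite graphs.
{\em SIAM J. Discrete Math.}, 21, 2007.

\bibitem{MVV-87}
K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani.
Matching is as easy as matrix inversion.
{\em Combinatorica}, 7, 1987.

\bibitem{OAI-26}
OpenAI.
Almost-linear-time maximum-cardinality matching in general graphs.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{oxl-11}
J.~Oxley.
{\em Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem{PW-21}
K.~Paluch and M.~Wasylkiewicz.
Restricted $t$-matchings via half-edges.
In {\em Proc. ESA}, 2021.

\bibitem{pap-07}
G.~Pap.
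Combinatorial algorithms for matchings, even factors and square-free 2-factors.
{\em Math. Program.}, 110, 2007.

\bibitem{tak-09}
K.~Takazawa.
A weighted $K_{t,t}$-free $t$-factor algorithm for bipartite graphs.
{\em Math. Oper. Res.}, 34, 2009.

\bibitem{tak-22}
K.~Takazawa.
Excluded $t$-factors in bipartite graphs: unified framework for nonbipartite matchings, restricted 2-matchings, and matroids.
{\em SIAM J. Discrete Math.}, 36, 2022. arXiv:1708.00582.

\end{thebibliography}

\newpage
\appendix
\noindent{\bf\Large Appendix}

\section{Correctness}
\label{sec:correctness}

Here we prove the three lemmas of Section~\ref{sec:network}.

\begin{proofof}{Lemma~\ref{lm:tight}}
Let $t\ge3$, and let tight bicliques $K$ and $K'$ share $i$ nodes of $X$ and $j$ nodes of $Y$, where $i+j>0$. Only the ends of the chord of $K$ can have $M$-edges leaving $VK$, and each has at most one. So at most one $M$-edge leaves $VK$ from each side.

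On the other hand, $K'$ has $i(t-j)$ edges leaving $VK$ from $X$ and $j(t-i)$ edges leaving it from $Y$. At most one of all these edges is outside $M$. Hence both numbers are at most $2$, and one of them is at most $1$. If $i=0$, then $jt\le2$ gives $j=0$, which is excluded. Thus $i>0$, and similarly $j>0$. If $i,j<t$, then the product of the two numbers is $i(t-i)\,j(t-j)\ge(t-1)^2\ge4$, which is impossible. So, say, $i=t$. Now $t(t-j)\le2$ gives $j=t$ and $K=K'$. This proves (i), and with it (ii) and (iii) for $t\ge3$.

Let $t=2$. If $e$ is a side edge of $K$ at $u$, then the $M$-edges of $K$ form a path of length three that starts at $u$ with $e$. Since $M$ has degrees at most two, this path is unique, which proves (ii). An end of a chord has at most two $M$-edges, so the chord belongs to at most two tight squares. Two such squares give two $M$-paths of length three with the same ends, and these form a cycle of length six.
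\end{proofof}

\begin{proofof}{Lemma~\ref{lm:sound}}
Put $d:=d_\phi$ and $z:=\chi_M+\frac12d$. The values of $d$ lie in $\{-1,0\}$ on $M$, in $\{0,1,2\}$ on chords, and in $\{0,1\}$ on the other edges. Thus $z$ takes values in $\{0,\frac12,1\}$.

For $u\in X$, consider the set of network nodes formed by $u$, the $M$-edges at $u$, and the nodes $p_a$ of the single chords at $u$. The flow entering this set is $\phi(r,u)-d(\delta(u)\cap M)$. The flow leaving it is $\phi(u,r)+d(\delta(u)\setminus M)$. The same argument with the nodes $q_a$ applies to $v\in Y$. Therefore
\begin{equation}
\label{eq:degree}
    d(\delta(u))=\phi(r,u)-\phi(u,r),\qquad
    d(\delta(v))=\phi(v,r)-\phi(r,v).
\end{equation}
The capacities of type~(a) now give condition~(i).

For condition~(ii), let $K\in\calK$. Since $M$ is feasible, $K$ has an edge outside $M$. Suppose first that $K$ is tight, with chord $a=uv$. The flow on one of the two arcs representing $a$ is at most the total throughput of the side edges of $K$ at $u$. The flow on the other is at most that of the side edges at $v$. This holds for both types (d) and~(e). Hence $d(EK)\le0$ and $z(EK)\le t^2-1$.

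Next suppose that $K$ has at least two edges outside $M$. If $z\le\frac12$ on all of them, we are done. Otherwise $K$ contains a chord $a=uv$ with $d(a)=2$. Both arcs representing $a$ carry flow, so each of $u$ and $v$ is incident to a half edge. Whether or not the half edge at $u$ belongs to $K$, the $t$ edges of $K$ at $u$ have total value at most $t-\frac12$. The same holds at $v$. The only edge common to these two stars is $a$, and it is full. Hence $z(EK)\le t^2-1$.

For condition~(iii), let $t>8$ and $u\in X$. By Lemma~\ref{lm:tight}(i) there is at most one chord $a$ at $u$, and it is single. Each half edge of $M$ at $u$ sends a unit of flow into $u$ or $p_a$. Each half edge outside $M$ at $u$ takes a unit out of $u$ or $p_a$. So $u$ has at most $2(s+1)\le t/4+2<t/2$ half edges. The nodes of $Y$ are symmetric.
\end{proofof}

For Lemma~\ref{lm:complete}, choose an optimal feasible $b$-matching $N$ with $|N\setminus M|$ as small as possible. The network has no direct way to add a chord while removing only a middle edge. The next lemma isolates this situation from the other chords.

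\begin{lemma}
\label{lm:middle}
Let $K$ be a tight biclique whose chord and side edges all lie in $N$, and let $g\notin N$ be a middle edge of $K$. Then $g$ belongs to no other tight biclique whose chord lies in $N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:tight}(i) we may assume that $t=2$. Let the $M$-path of $K$ be $u,y,x,v$, so that $g=xy$. The middle edge of a tight square determines its $M$-path. So another tight square $K'$ containing $g$ has it as a side edge, by symmetry at $y$. The $M$-path of $K'$ is then $y,x,v,x'$ for some node $x'$. Here $x'\ne u$, because $x'v\in M$ and $uv\notin M$.

Suppose that the chord $x'y$ of $K'$ lies in $N$. The two $N$-edges at $v$ are $uv$ and $xv$, so $x'v\notin N$. Put
\[
    N':=\bigl(N\setminus\{x'y,\,xv\}\bigr)\cup\{xy,\,x'v\}.
\]
This set has the same degrees as $N$. By~\eqref{eq:square} applied to $K'$, it also has the same weight. Both new edges lie on the path $x,y,u,v,x'$ of $N'$, which has five nodes. Hence neither of them lies in a square of $N'$, and $N'$ is feasible. But $|N'\setminus M|=|N\setminus M|-1$, contrary to the choice of $N$.
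\qed
\end{proof}

\begin{proofof}{Lemma~\ref{lm:complete}}
Ignore the node capacities for the moment. For each chord $a=uv$, add a temporary arc $(u,v)$ that represents $a$. Send one unit along $y\to e\to x$ for each $e=xy\in M\setminus N$, and one unit along $(u,v)$ for each $uv\in N\setminus M$. Balance each node of $G$ by one of its two arcs of type~(a). Since $N$ is a $b$-matching, all arc capacities are respected, and each node of $G$ has throughput at most $t$. The profit is $w(N)-w(M)=\Delta(M)$.

We now remove the flow from the temporary arcs. Let $a=uv\in N$ be a chord. Since $N$ is feasible, each tight biclique of $a$ has an edge outside $N$.

\smallskip
\emph{Case 1: $a$ is single and some side edge is outside $N$.} If this is an edge $e$ at $u$, replace $e\to u\to v$ by $e\to p_a\to v$. Otherwise it is an edge $f$ at $v$, and we replace $u\to v\to f$ by $u\to q_a\to f$.

\smallskip
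\emph{Case 2: $a$ is single and all side edges are in $N$.} Choose a middle edge $g=xy\notin N$, and put $e:=uy$ and $f:=xv$. Replace $u\to v$ and $y\to g\to x$ by
\[
    y\to e\to p_a\to v \qquad\text{and}\qquad u\to q_a\to f\to x .
\]

If $a$ is double, we use the notation of~(e). As $a\in N$ and $t=2$, at least one of $e_1,e_2$ and at least one of $f_1,f_2$ lie outside $N$. This leaves two cases.

\smallskip
\emph{Case 3: $e_i,f_j\notin N$ for some $i\ne j$.} Replace $e_i\to u\to v\to f_j$ by $e_i\to f_j$.

\smallskip
\emph{Case 4: after renumbering, $e_2,f_2\notin N$ and $e_1,f_1\in N$.} Write $e_1=uy$ and $f_1=xv$. The middle edge $g=xy$ of $K_1$ is outside $N$. Replace $e_2\to u\to v\to f_2$ and $y\to g\to x$ by
\[
    e_2\to f_1\to x \qquad\text{and}\qquad y\to e_1\to f_2 .
\]

Each replacement preserves flow conservation. In Cases 1 and~3 the vector $d_\phi$ is unchanged. In Cases 2 and~4 it rises by one on $uv$ and $xy$, and drops by one on $uy$ and $xv$. By~\eqref{eq:square} the profit is preserved.

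The replacements can be made for all chords together, because no two of them withdraw flow from the same arc. Indeed, a temporary arc belongs to one chord. An arc joining a side edge to an end of the chord determines that chord, by Lemma~\ref{lm:tight}(ii). The arcs at a middle edge $g$ in Cases 2 and~4 are used by no other replacement, by Lemma~\ref{lm:middle}.

Flow is added to an arc of type~(b) only in Cases 2 and~4. Such an arc belongs to a side edge in $N$, so it was initially unused. By Lemma~\ref{lm:tight}(ii) it receives at most one unit. Arcs of types (d) and~(e) also receive at most one unit, so all arc capacities hold.

No replacement increases the throughput of a node of $G$. The nodes $p_a$ and $q_a$ have throughput at most one. A node $e\in M\setminus N$ has throughput at most one. A node $e\in M\cap N$ has throughput at most two, one for each end of $e$. Since $s\ge t/16$, dividing the circulation by $16$ satisfies all node capacities and leaves profit $\Delta(M)/16$.
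\end{proofof}

\section{Implementation}
\label{sec:impl}

\subsection{Locating Tight Bicliques}
\label{sec:locate}

Let $K$ be tight with chord $uv$. The $t-1$ nodes of $(VK\cap X)\setminus\{u\}$ all have the $M$-neighborhood $VK\cap Y$. No other node has this neighborhood: the node $u$ misses $v$, and a node of $(VK\cap Y)\setminus\{v\}$ has no $M$-neighbors outside $K$.

Group the nodes of $X$ by their $M$-neighborhoods. Lexicographic bucket sorting does this in $O(m)$ time. Consider each group $A$ of $t-1$ nodes whose common neighborhood $C$ has $t$ nodes. Scan the $M$-edges at $C$ to find the nodes $u\notin A$ with exactly $t-1$ $M$-neighbors in $C$. There are at most two, because at most $t$ of the scanned edges avoid $A$. Each such $u$ gives a candidate chord $uv$, where $v$ is the remaining node of $C$.

The scan and the membership tests for $\calK$ take $O(t^2)$ time per group, which we charge to the $t(t-1)$ edges at $A$. One more bucket sort checks which candidate chords are edges of $G$. Hence all tight bicliques, and then $D(M)$, are found in $O(m)$ time.

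\subsection{Blocking Flows}

\begin{proofof}{Theorem~\ref{th:card}}
Let $w\equiv1$. By~\eqref{eq:degree} the profit of $\phi$ is $\sum_{x\in X}(\phi(r,x)-\phi(x,r))$. So a simple cycle has positive profit only if it leaves $r$ towards $X$ and returns from $Y$, and then its profit is one. Delete the arcs $(x,r)$ and $(r,y)$, and split $r$ into a source and a sink. The maximum flow value $F^*$ in this network equals the maximum profit. By Lemmas~\ref{lm:sound} and~\ref{lm:round}, an integral flow of value $F$ increases $|M|$ by at least $F/2$. Together with Lemma~\ref{lm:complete} this gives
\begin{equation}
\label{eq:flow}
    \Delta(M)/16\le F^*\le2\Delta(M)\le 2B .
\end{equation}
The first assertion now follows as in Theorem~\ref{th:main}. For $t=2$ the network has $O(n)$ inner nodes, all of capacity one. The flow problem is then one of node-disjoint paths, and the standard node-splitting reduction turns it into a bipartite matching problem of the stated size.

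For the last assertion we run Dinic's algorithm and stop it early; the analysis follows~\cite{HK-73,ET-75}. Split each inner node into an arc. Apart from the arcs at the source and the sink, only the arcs that replace nodes of $G$ can have capacity above one, and these are pairwise disjoint. Hence an augmentation saturates a constant fraction of the arcs of its path, and a blocking flow takes $O(m)$ time.

Let the current flow have value $F$. Call an arc \emph{special} if it is of type (b), (d) or (e), or replaces a node outside $VG$, or is of type~(c) and carries flow. The arcs of the last kind number at most $F+|M|$, because $d_\phi(EG)=F$. The others number $O(|M|)$. So there are $O(B)$ special arcs, each of capacity one.

Away from the source and the sink, a residual path can get from $Y$ back to $X$ only through a special arc. So a simple residual path of length $\ell$ contains $\ell/4-O(1)$ special arcs. After $i$ blocking flows all augmenting paths have length at least $i$. Decomposing a maximum residual flow into paths, we get
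\[
    F^*-F\le\gamma B/i
\]
for an absolute constant $\gamma$.

Maintain an upper bound $k$ on the gap, starting from $k=B$. In each iteration compute $\min(\lceil2k\rceil,\lceil64\gamma B/k\rceil)$ blocking flows. If the first term is the smaller one, the flow is maximum by~\eqref{eq:flow}. In either case $F\ge\Delta(M)/16-k/64$. After rounding, the gap is at most
\[
    \tfrac{31}{32}\,\Delta(M)+\tfrac1{128}\,k\le\tfrac{125}{128}\,k .
\]
Take the last expression as the new $k$, and stop when $k<1$. The values of $k$ decrease geometrically, so the terms $\min(k,B/k)$ sum to $O(\sqrt B)$. The total time is $O(m\sqrt B)$.
\end{proofof}

\subsection{Parallel Rounding}

\begin{proofof}{Theorem~\ref{th:par}}
There are $O(\log n)$ iterations, so it suffices to parallelize one of them. For fixed $t$, the tight bicliques and the list $\calL$ are found by inspecting neighborhoods of bounded size in $M$ and in the support of $z$. A minimum cost circulation with polynomially bounded integer data reduces to a minimum weight perfect matching with polynomially bounded weights. It can therefore be found in RNC, with polynomially small error probability~\cite{KUW-86,MVV-87}.

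The intersection graph of $\calL$ has bounded degree. Using maximal independent sets~\cite{lub-86}, color $\calL$ with $O(1)$ colors so that bicliques of the same color are disjoint and no member of $\calL$ meets two of them. For each color in turn, perform the following round twice.
\begin{enumerate}
\item Freeze a maximal node-disjoint family of ready active bicliques, and deactivate all bicliques that meet this family.
\item Shift all active bicliques of the current color, using the same pair $u,v$ in both rounds. Deactivate all bicliques that contain an empty edge.
\end{enumerate}
After step~1 no active biclique is ready. In step~2 each active biclique is affected by at most one shift. So the proof of (I1)--(I3) applies unchanged. A biclique shifted twice has an empty edge, and hence none is active once all colors have been processed.

Finally, the closed trails are obtained by pairing the fractional arcs at each node. They are oriented and their profits are summed by pointer jumping. The graphs $R_K$ are constructed independently of each other.
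\end{proofof}

\end{document}
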